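\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand\defn[1]{\textbf{#1}}
\newcommand\cR{\check R}
\newcommand\wa{\mathsf a}
\newcommand\wb{\mathsf b}
\newcommand\bT{\mathbf T}
\newcommand\bG{\mathbf G}
\newcommand\bD{\mathbf D}
\newcommand\bE{\mathbf E}
\newcommand\ZZ{\mathbb Z}
\newcommand\odd{{*}}
\newcommand\ev{{\circ}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle #1|}

\title[Puzzles with any number of steps]{Puzzles with any number of steps:\\ motivic Segre classes on all type $A$ flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knutson and Zinn-Justin proved a puzzle formula for the product of equivariant motivic Segre classes on $d$-step flag varieties when $d\le 4$, using $R$-matrices of types $A_2$, $D_4$, $E_6$ and $E_8$. We remove the bound on $d$. For every $d$ we construct an explicit finite set of puzzle pieces, independent of $n$, whose puzzles of size $n$ compute this product on all $d$-step flag varieties of $\mathbb C^n$. The pieces satisfy the Yang--Baxter equation. Their fugacities stay finite at $q=0$, so they also multiply Schubert classes in equivariant $K$-theory, a limit in which the earlier fugacities diverge for $d=3,4$. Like the earlier rule at $d=4$, the rule has signs. The pieces are obtained by folding a number of square lattices, built from a type $A$ $R$-matrix with one odd color, onto a single triangle.
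\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Puzzles beyond four steps}
Knutson and Tao \cite{KT} computed the equivariant cohomology of Grassmannians with puzzles, and Zinn-Justin \cite{ZJ} recognized these puzzles as a solvable lattice model. Rules for two-step flag varieties were proved in \cite{BKPT,Buch}. Knutson and Zinn-Justin \cite{KZJ1} treated two steps in equivariant $K$-theory and three steps in nonequivariant $K$-theory. In \cite[Theorem 3.8]{KZJ2} they proved a puzzle formula for a deformation of the Schubert classes, the equivariant motivic Segre classes, on flag varieties with $d\le 4$ steps. Their edge labels index bases of representations of types $A_2,D_4,E_6,E_8$, and this sequence of finite root systems ends at $d=4$. They have also given rules for special products with many steps \cite{KZJ3}.

Without a bound on $d$, formulas of other kinds are available. Su \cite{Su} and Goldin and Zhong \cite{GZ} express the structure constants through divided difference operators. For Schubert classes in ordinary cohomology, Pak and Robichaux \cite{PR} have a signed tiling rule whose $\Theta(n^9)$ pieces depend on $n$, and nonnegative formulas were recently found by Spink and Tewari \cite{ST}, Lam \cite{Lam}, and Hodges and Yin \cite{HY}. To our knowledge, no analogue of the puzzle formula of \cite{KZJ2} was known for any $d\ge5$. We give one for every $d$.

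\subsection{The classes and the puzzles}\label{ssec:puzzles}
Let $X$ be the variety of $d$-step flags in $\mathbb C^n$ with subquotients of dimensions $p_0,\dots,p_d$. Its torus-fixed points are indexed by the strings with $p_r$ letters equal to $r$, for $0\le r\le d$. So are the motivic Segre classes $S^\lambda$ of \cite[\S2.4]{KZJ2}, a basis of the localized equivariant $K$-theory of $T^*X$. The equivariant parameters are $z_1,\dots,z_n$ and $q$. Let $\ell(\lambda)=\#\{i<j:\lambda_i>\lambda_j\}$, and define $c_{\lambda\mu}^\nu$ by
\begin{equation}\label{eq:c}
S^\lambda S^\mu=\sum_\nu q^{\ell(\lambda)+\ell(\mu)-\ell(\nu)}\,c_{\lambda\mu}^\nu\,S^\nu .
\end{equation}
Throughout, $t=q^2$ (the inverse of the parameter called $t$ in \cite{KZJ2}), and
\[
\wa(u)=\frac{1-t}{1-tu},\qquad \wb(u)=\frac{1-u}{1-tu},\qquad \theta(u)=\wa(u)-\wb(u)=\frac{u-t}{1-tu}.
\]

Cut a triangle of side $n$ into $n$ unit triangles along its South side and $\binom n2$ vertical rhombi. Number the edges of each side from left to right. The $j$th unit triangle is joined by a strip of rhombi to the $j$th edge of the NW side, and by another strip to the $j$th edge of the NE side. For $i<j$, rhombus $(i,j)$ is the intersection of NE strip $i$ and NW strip $j$.

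A \defn{set of puzzle pieces} consists of two finite sets of labels $\Lambda_1,\Lambda_2$, each containing the \defn{single numbers} $0,\dots,d$, and two matrices
\[
\cR_{1,2}(u):V_1\otimes V_2\to V_2\otimes V_1,\qquad U:V_1\otimes V_2\to V_3,
\]
where $V_1,V_2,V_3$ have bases $\Lambda_1,\Lambda_2,\{0,\dots,d\}$. A \defn{puzzle} labels the edges parallel to the NW, NE and South sides by elements of these three sets, respectively. Its \defn{fugacity} is the product of the corresponding entries of $\cR_{1,2}(z_i/z_j)$ over the rhombi $(i,j)$ and of $U$ over the triangles, all read from top to bottom. Write $Z_{\lambda\mu}^\nu$ for the sum of the fugacities of the puzzles with $\lambda,\mu,\nu$ on the NW, NE and South sides.

\subsection{Main results}
For every $d\ge1$ we construct a set of puzzle pieces, depending only on $d$, with the following properties.
\begin{itemize}
\item One has $c_{\lambda\mu}^\nu=Z_{\lambda\mu}^\nu$ for all $n$ and all $p_0,\dots,p_d$ (theorem~\ref{thm:main}).
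\item The rhombus satisfies the Yang--Baxter equation together with two $R$-matrices that extend the single-number $R$-matrix, and the triangle satisfies the corresponding exchange relation (theorem~\ref{thm:ybe}).
\item The fugacity of each piece is finite at $q=0$, at $z_1=\dots=z_n$, and in the limit to cohomology. Hence, for all $d$, there are puzzle rules for Schubert classes in equivariant $K$-theory, for Segre--Schwartz--MacPherson classes, and for Euler characteristics of triple intersections of Schubert cells (\S\ref{sec:limits}).
\end{itemize}
The finiteness at $q=0$ is a gain already for $d=3,4$, where the fugacities of \cite{KZJ2} diverge in that limit \cite[\S3.5]{KZJ2}. On the other hand, the rule is not positive, and it uses $\exp O(d\log d)$ labels. For $d\le4$ it is a different and much larger rule than that of \cite{KZJ2}.

The proof has three steps. We first write $c_{\lambda\mu}^\nu$ as a sum over $d+1$ independent subsets of $\{1,\dots,n\}$, by removing the letters of $\mu$ one value at a time and reinserting them as the largest value. The terms of this sum have poles at $z_i=z_j$. We then realize each sum over subsets, with its denominator, as the trace of a product of square lattices whose vertex weights have no such poles. This is the main step, and it uses one odd color. Finally we fold all the squares along their diagonals and stack them on one triangle.

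Several ingredients are standard. The $R$-matrix is that of Perk and Schultz \cite{PS}, and we use fusion \cite{KRS}. Up to normalization, the fused weights are among the colored higher spin weights studied in \cite{BW,ABW}. The fixed point basis is the $F$-basis of \cite{MS}, and lemma~\ref{lem:row}(1) is the mechanism behind the solution of the quantum inverse problem \cite{KMT}. Lemma~\ref{lem:freeze} follows the principle of \cite{MO} that vacuum matrix elements of $R$-matrices are multiplication operators. The determinants of \S\ref{ssec:fermions} are of a kind familiar from the free-fermion six-vertex model \cite{ABPW}, and lemma~\ref{lem:fermions}(3) is a form of Ruijsenaars' computation of the principal minors of his Lax matrix \cite{Ru}.

\subsection{Plan of the paper}
The three steps occupy \S\ref{sec:segre}, \S\ref{sec:squares} and \S\ref{sec:rule}. In \S\ref{sec:example} we compute an example. In \S\ref{sec:limits} we take limits and allow a second set of equivariant parameters, and in \S\ref{sec:positivity} we comment on signs.

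\section{Motivic Segre classes}\label{sec:segre}
All vector spaces are over the field of rational functions in $t$ and the spectral parameters. Basis vectors of tensor products are written $\ket\kappa$, for strings $\kappa$, and dual basis vectors $\bra\kappa$.

\subsection{The $R$-matrix}
An \defn{exchange matrix} on a space $E$ is a rational function $\cR_E(u)\in\operatorname{End}(E\otimes E)$ that satisfies $\cR_E(u)\cR_E(1/u)=1$ and the Yang--Baxter equation
\begin{equation}\label{eq:ybe}
(\cR_E(u)\otimes1)(1\otimes\cR_E(uv))(\cR_E(v)\otimes1)
=(1\otimes\cR_E(v))(\cR_E(uv)\otimes1)(1\otimes\cR_E(u)).
\end{equation}
In diagrams time runs downwards, and a crossing of lines that enter with parameters $z'$ (left) and $z''$ (right) stands for $\cR_E(z''/z')$. Let $w=(w_1,\dots,w_n)$ be an ordering of $[n]=\{1,\dots,n\}$. A wiring diagram that rearranges $z_{w_1},\dots,z_{w_n}$ into $z_1,\dots,z_n$ gives an automorphism of $E^{\otimes n}$ depending only on $w$. We write $\ket\kappa_w$ for the image of $\ket\kappa$, and ${}_w\bra\kappa$ for the dual basis.

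Our \defn{colors} are the integers in $C=\{0,\dots,2d+1\}$ and an odd color $\odd$, larger than all of them. For $0\le r\le d$ put $r'=r+d+1$; a prime on a string applies to each letter. Define
\[
h\ket{kl}=\begin{cases}(1-t)\ket{kl}+t\ket{lk}&k<l,\\ \ket{lk}&k>l\text{ or }k=l\ne\odd,\\ -t\ket{\odd\odd}&k=l=\odd,\end{cases}
\qquad \bar h=h-1+t,\qquad \cR(u)=\frac{h-u\bar h}{1-tu}.
\]
The matrix $h$ satisfies the braid relation and $(h-1)(h+t)=0$, and $\cR$ is the Perk--Schultz exchange matrix \cite{PS}. It conserves the multiset of colors, and $\cR(1)=1$. Explicitly, it fixes $\ket{kk}$ for $k\in C$, multiplies $\ket{\odd\odd}$ by $\theta(u)$, and for $k<l$
\begin{equation}\label{eq:R}
\cR(u)\ket{kl}=\wa(u)\ket{kl}+t\wb(u)\ket{lk},\qquad
\cR(u)\ket{lk}=u\wa(u)\ket{lk}+\wb(u)\ket{kl}.
\end{equation}

Let $V$ be the span of the integer colors. For $\sigma\in C^n$, choose $w$ with $\sigma_{w_1}\le\dots\le\sigma_{w_n}$ and set
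\[
\phi_\sigma={}_w\bra{\sigma_{w_1}\cdots\sigma_{w_n}}\in(V^{\otimes n})^*.
\]
This does not depend on the choice, because $\bra{kk}\cR=\bra{kk}$. On $V\otimes V$ the matrix $q^{-\ell}\cR\,q^{\ell}$ is the single-number $R$-matrix of \cite[\S2.3]{KZJ2}. So the fixed point formula \cite[Lemma 2.4]{KZJ2} says that
\[
S^\lambda|_\sigma=q^{\ell(\lambda)}\,\phi_\sigma\ket\lambda .
\]
This matrix is triangular with nonzero diagonal \cite[Proposition 2.7]{KZJ2}. Therefore the $c_{\lambda\mu}^\nu$ are determined by
\begin{equation}\label{eq:fixed}
\sum_\nu c_{\lambda\mu}^\nu\,\phi_\sigma\ket\nu=\phi_\sigma\ket\lambda\;\phi_\sigma\ket\mu\qquad\text{for all fixed points }\sigma.
\end{equation}

\subsection{Row operators}
For $k,l\in C$, let $T_{kl}(x)$ be the operator on $V^{\otimes n}$ given by a line with parameter $x$ that enters from the right with color $l$, crosses the lines $z_n,\dots,z_1$, and leaves with color $k$. Let $\bar T_l(x)$ be given by a line that enters from the left with color $l$, crosses $z_1,\dots,z_n$, and leaves with the same color $l$. By \eqref{eq:ybe} these operators have the same description in every basis $\ket\cdot_w$, with the $z_j$ reordered. Also by \eqref{eq:ybe}, $T_{kl}(x)$ commutes with $T_{kl}(x')$, and $\bar T_l(x)$ with $\bar T_l(x')$. For $I\subseteq[n]$ put
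\[
T_{kl}(I)=\prod_{i\in I}T_{kl}(z_i),\qquad \bar T_l(I)=\prod_{i\in I}\bar T_l(z_i),\qquad B(I)=\prod_{i\in I,\ j\notin I}\wb(z_j/z_i).
\]

\begin{lem}\label{lem:row}
\begin{enumerate}
\item For every ordering $w$ and every $\kappa\in C^n$,
\[
T_{kl}(z_{w_1})\ket{\kappa_1\cdots\kappa_n}_w=\delta_{\kappa_1,k}\,\ket{\kappa_2\cdots\kappa_n\,l}_{(w_2,\dots,w_n,w_1)}.
\]
\item If no letter of $\sigma$ exceeds $l$, then $\phi_\sigma\bar T_l(x)=\prod_{j:\,\sigma_j\ne l}\wb(z_j/x)\;\phi_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work in the basis $\ket\cdot_w$. The first $n-1$ crossings act on the string $\kappa_2\cdots\kappa_n\,l$, and rearrange its parameters from the order $(w_2,\dots,w_n,w_1)$ to the order $w$. The last crossing is $\cR(1)=1$, so the color that leaves is $\kappa_1$.

(2) Work in a basis that sorts $\sigma$, so that the outgoing string is weakly increasing. Start from the left. As long as the outgoing letter of the column is less than $l$, conservation forces both colors to go straight, with weight $\wb(z_j/x)$. Now start from the right. At each remaining crossing both outgoing colors are $l$, so both incoming colors are $l$ and the weight is $1$.
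\end{proof}

\subsection{A sum over subsets}
\begin{prop}\label{prop:subsets}
For $\mathbf I=(I_0,\dots,I_d)$ a sequence of subsets of $[n]$, let
\[
A_{\mathbf I}=T_{dd}(I_d)\cdots T_{1d}(I_1)\,T_{0d}(I_0),\qquad
P_{\mathbf I}=\bar T_{d'}(I_d)\,T_{dd'}(I_d)\cdots\bar T_{0'}(I_0)\,T_{00'}(I_0).
\]
Then, with the sum taken over all such sequences,
\begin{equation}\label{eq:subsets}
c_{\lambda\mu}^\nu=\sum_{\mathbf I}\frac{\bra{d\cdots d}A_{\mathbf I}\ket\lambda\;\bra{\nu'}P_{\mathbf I}\ket\mu}{B(I_0)\cdots B(I_d)}.
\end{equation}
\end{prop}

\begin{proof}
Each string occurring in $P_{\mathbf I}\ket\mu$ has $p_r-|I_r|$ letters $r$ and $|I_r|$ letters $r'$. So only sequences with $|I_r|=p_r$ for all $r$ contribute, and we restrict to those.

Let $\sigma$ be a fixed point and $J_r=\{j:\sigma_j=r\}$. Let $\sigma^{(r)}$ be obtained from $\sigma$ by priming the letters less than $r$, so that $\sigma^{(0)}=\sigma$ and $\sigma^{(d+1)}=\sigma'$. By lemma~\ref{lem:row}(2),
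\[
\phi_{\sigma^{(r+1)}}\bar T_{r'}(I_r)=\prod_{i\in I_r,\ j\notin J_r}\wb(z_j/z_i)\;\phi_{\sigma^{(r+1)}}.
\]
Since $\wb(1)=0$ and $|I_r|=|J_r|$, the product vanishes unless $I_r=J_r$, and then it equals $B(J_r)$. An ordering that sorts $\sigma^{(r)}$ begins with $J_r$, and moving this initial segment to the end gives an ordering that sorts $\sigma^{(r+1)}$. Hence $p_r$ applications of lemma~\ref{lem:row}(1) give $\phi_{\sigma^{(r+1)}}T_{rr'}(J_r)=\phi_{\sigma^{(r)}}$. Altogether
\begin{equation}\label{eq:projector}
\phi_{\sigma'}P_{\mathbf I}=\delta_{\mathbf I,\mathbf J}\;B(J_0)\cdots B(J_d)\;\phi_\sigma .
\end{equation}
Next let $w$ sort $\sigma$. By $n$ applications of lemma~\ref{lem:row}(1), $A_{\mathbf J}\ket\kappa_w$ equals $\ket{d\cdots d}$ if $\kappa=\sigma_{w_1}\cdots\sigma_{w_n}$, and is zero otherwise. Thus $\bra{d\cdots d}A_{\mathbf J}=\phi_\sigma$.

Multiply the right side of \eqref{eq:subsets} by $\phi_\sigma\ket\nu=\phi_{\sigma'}\ket{\nu'}$ and sum over $\nu$. By \eqref{eq:projector} the result is $\phi_\sigma\ket\lambda\,\phi_\sigma\ket\mu$, as \eqref{eq:fixed} requires.
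\end{proof}

\section{Sums over subsets as traces}\label{sec:squares}
A \defn{square} is a lattice with $n$ rows and $n$ columns, in which row $i$ and column $i$ both have parameter $z_i$. Suppose exchange matrices are given for the rows and for the columns. We call the vertex weights \defn{solvable} if an exchange of two adjacent rows can be moved across a column, and an exchange of two adjacent columns across a row, for arbitrary parameters.

Let $F$ be the space with basis $\ev,\odd$. Let $\cR^+$ be the restriction of $\cR$ to $F\otimes F$, where $\ev$ stands for any one integer color, and let $\cR^-$ be the transpose of $\cR^+$.

\subsection{Two fused vertices}
A \defn{pair} is a multiset $K$ of two colors, other than $\{\odd,\odd\}$. Write $K_k$ for the multiplicity of $k$ in $K$. The pair $\{c,\odd\}$ is called \defn{plain} and is identified with $c\in C$.

At a vertex of type $L$ or $\bar L$, the row enters with a color $l$ and leaves with a color $k$. The column enters with a pair $K$ and leaves with $K+l-k$, which must also be a pair. The weight is $\theta(u)$ if $k=l=\odd\in K$. In all other cases it is given by the table
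\begin{equation}\label{eq:L}
\renewcommand\arraystretch{2.2}
\begin{array}{c|ccc}
&k<l&k=l&k>l\\\hline
L(u)&t^{\epsilon}\,\dfrac{1-t^{K_k}}{1-tu}&t^{\epsilon}\,\dfrac{1-t^{K_k}u}{1-tu}&t^{\epsilon}\,\dfrac{(1-t^{K_k})u}{1-tu}\\
\bar L(u)&t^{\bar\epsilon}\,\dfrac{(1-t^{K_k})u}{1-tu}&t^{\bar\epsilon}\,\dfrac{1-t^{K_k}u}{1-tu}&t^{\bar\epsilon}\,\dfrac{1-t^{K_k}}{1-tu}
\end{array}
\end{equation}
For $k\in C$, the exponents $\epsilon$ and $\bar\epsilon$ count the integers in $K$ that are smaller and larger than $k$, respectively. For $k=\odd$ both equal $1-K_\odd$. If the row has parameter $x$ and the column $z$, then in $L$ the row moves left and $u=x/z$, while in $\bar L$ it moves right and $u=z/x$. When $K$ is plain and $k,l\in C$, both sets of weights reduce to those of $\cR(u)$.

\begin{lem}\label{lem:fusion}
The weights $L$ and $\bar L$ are solvable, with exchange matrices that conserve colors. In both cases the exchange matrix of the columns restricts to $\cR$ on plain pairs. That of the rows restricts, on any two colors $c,\odd$, to $\cR^+$ for $L$ and to $\cR^-$ for $\bar L$.
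\end{lem}

\begin{proof}
Let $\pi$ send $\ket{kl}$ to the pair $\{k,l\}$, and $\ket{\odd\odd}$ to $0$. Then $\pi h=\pi$ and $\pi\bar h=t\pi$, and $\pi$ has the same kernel as $\cR(t)=(h+t)/(1+t)$. Regard a column with parameter $z$ as two adjacent lines with parameters $z/t$ and $z$, modulo this kernel. By \eqref{eq:ybe}, the crossing of such a double line with a single or a double line descends to the quotient. The resulting weights are solvable, with exchange matrix $\cR$ on the rows.

We compute these weights. Put $h_1=h\otimes1$ and $h_2=1\otimes h$, and similarly for $\bar h$. We have
\[
h_1\bar h_2+t\bar h_1h_2=\bar h_1\bar h_2+th_1h_2+(1-t)(\bar h_2-th_2),
\]
and $1\otimes\pi$ kills the last term. Therefore
\[
(1\otimes\pi)(\cR(tu)\otimes1)(1\otimes\cR(u))=\frac{(1\otimes\pi)(h_1h_2-u\bar h_1\bar h_2)}{1-t^2u}.
\]
Suppose that $\odd$ occurs at most once in $K+l$, and let $e$ be the number of elements of $K$ less than $k$. In the cases $k<l$, $k=l$, $k>l$, the entries are
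\[
h_1h_2:\quad t^e(1-t^{K_k}),\quad t^e,\quad 0;\qquad\qquad
\bar h_1\bar h_2:\quad 0,\quad t^{e+K_k},\quad -t^e(1-t^{K_k}).
\]
To see this, write $K$ in decreasing order for the first operator and in increasing order for the second. If $k=l=\odd\in K$, the two entries are $-t^2$ and $-t$. So $L(u)$ is the fused weight multiplied by the scalar $(1-t^2u)/(1-tu)$, and also by $t^{-1}$ when $k=\odd$. The number of $\odd$'s is conserved. Hence the last factor leaves the exchange matrix of the rows unchanged, and conjugates that of the columns by $1\otimes t^{K_\odd}$.

The exchange matrix of the columns conserves colors, so it preserves the span $V\otimes V$ of the plain pairs. There it intertwines the operators $T_{kl}(x)$ for the two orders of $z_1,z_2$, as does $\cR$. By lemma~\ref{lem:row}(1), the products $T_{k_2l_2}(z_2)T_{k_1l_1}(z_1)$ are all the matrix units of $V\otimes V$. So the restriction is $f(u)\cR(u)$ for a scalar function with $f(u)f(1/u)=1$, and we divide the exchange matrix by $f(u)$. This proves the lemma for $L$.

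For $\bar L$, reflect all diagrams from left to right, invert all parameters, and reverse the order of $C$. This leaves $\cR$ unchanged on $V\otimes V$. Then, on each line, divide every basis vector containing $\odd$ by the parameter of that line. This multiplies a weight by $z''/z'$ when a $\odd$ passes from a line $z'$ to a line $z''$. The two operations together turn $L$ into $\bar L$ and $\cR^+$ into $\cR^-$, as one reads from \eqref{eq:L} and \eqref{eq:R}.
\end{proof}

\subsection{Free fermions}\label{ssec:fermions}
At a vertex of type $G$ both lines carry $\ev$ or $\odd$. The nonzero weights $G(u)$ are
\begin{equation}\label{eq:G}
\renewcommand\arraystretch{1.3}
\begin{array}{c|cccccc}
\text{column}&\ev\to\ev&\odd\to\odd&\odd\to\ev&\odd\to\odd&\ev\to\ev&\ev\to\odd\\
\text{row}&\ev\to\ev&\odd\to\odd&\ev\to\odd&\ev\to\ev&\odd\to\odd&\odd\to\ev\\\hline
\text{weight}&1&-1&\wa(u)&1+tu\wa(u)&\wb(u)&-u\wa(u)
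\end{array}
\end{equation}
Consider the square with weight $G(z_j/z_i)$ in row $i$ and column $j$, in which each row meets the columns in the order $1,\dots,n$ and each column meets the rows in that order. Let all rows enter with $\ev$ and all columns leave with $\ev$. This defines an operator $\bG$ on $F^{\otimes n}$, from the incoming columns to the outgoing rows. We also define a diagonal operator on $F^{\otimes n}$:
\begin{equation}\label{eq:D}
\bD\ket\eta=\prod_{i<j}\tau(\eta_i,\eta_j)\ket\eta,\qquad
\tau(\odd,\ev)=t,\quad\tau(\odd,\odd)=-1,\quad\tau(\ev,\ev)=\tau(\ev,\odd)=1.
\end{equation}
From \eqref{eq:R} one gets $\cR^+\bD=\bD\cR^-$ for $n=2$. The same relation follows at any two adjacent positions for any $n$, since the other factors of $\bD$ depend only on the multiset of the two letters.

To analyze these operators, introduce the following functions of a variable $y$:
\[
\alpha_j^+=\frac{(1-t)y}{y-tz_j},\quad\beta_j^+=\wb(z_j/y),\qquad
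\alpha_j^-=\frac{(1-t)y}{z_j-ty},\quad\beta_j^-=\wb(y/z_j),
\]
\[
f_j^+=\beta_n^+\cdots\beta_{j+1}^+\,\alpha_j^+,\qquad f_j^-=\beta_1^-\cdots\beta_{j-1}^-\,\alpha_j^-.
\]
For $I\subseteq[n]$ define covectors on $F^{\otimes n}$ by
\begin{equation}\label{eq:psi}
\psi_I^\pm\ket\eta=\det\bigl(f_j^\pm(z_i)\bigr)_{i\notin I,\ j:\,\eta_j=\odd}.
\end{equation}
Here rows and columns are in increasing order, and the value is zero if the matrix is not square. Let $\ket\cdot^\pm_w$ be the bases defined by $\cR^\pm$.

\begin{lem}\label{lem:fermions}
The $\psi_I^+$ form a basis of $(F^{\otimes n})^*$, and so do the $\psi_I^-$. Let $m=n-|I|$.
\begin{enumerate}
\item If $w$ begins with $I$, then $\psi_I^+$ is a nonzero multiple of ${}^+_w\bra{\ev^{n-m}\odd^m}$. If $w$ ends with $I$, then $\psi_I^-$ is a nonzero multiple of ${}^-_w\bra{\odd^m\ev^{n-m}}$.
\item $\psi_I^-\bG=(-1)^{\binom m2}\psi_I^+$.
\item If $(v_I)$ is the basis dual to $(\psi_I^-)$, then $\psi_I^+\bD v_I=(-1)^{\binom m2}/B(I)$.
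\item The weights $G$ are solvable, with $\cR^+$ on the columns and $\cR^-$ on the rows.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $(f_j^+(z_i))$ vanishes for $i>j$, and $(f_j^-(z_i))$ vanishes for $i<j$. Their diagonal entries are
\begin{equation}\label{eq:diag}
f_j^+(z_j)=\prod_{i>j}\wb(z_i/z_j),\qquad f_j^-(z_j)=\prod_{i<j}\wb(z_j/z_i).
\end{equation}
So both matrices are invertible, as are their exterior powers. This proves the first assertion.

Put $u=z_j/z_i$, $\wa=\wa(u)$ and $\wb=\wb(u)$. We have
\begin{align*}
\beta_j^+\alpha_i^+&=u\wa\,\beta_i^+\alpha_j^++\wb\,\alpha_i^+,&
\alpha_j^+&=t\wb\,\beta_i^+\alpha_j^++\wa\,\alpha_i^+,\\
\alpha_i^-&=u\wa\,\alpha_j^-+t\wb\,\beta_j^-\alpha_i^-,&
\beta_i^-\alpha_j^-&=\wb\,\alpha_j^-+\wa\,\beta_j^-\alpha_i^-,\\
\alpha_j^+&=\wa\,\alpha_i^-+(1+tu\wa)\,\beta_i^-\alpha_j^+,&
\beta_j^+\alpha_i^-&=\wb\,\alpha_i^--u\wa\,\beta_i^-\alpha_j^+.
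\end{align*}
After dividing by $(1-t)y$ and clearing denominators, each is an identity between linear polynomials in $y$. For instance, the last line becomes
\[
z_i-ty=\wa\,(y-tz_j)+(1+tu\wa)(z_i-y),\qquad y-z_j=\wb\,(y-tz_j)-u\wa\,(z_i-y),
\]
and it also holds for $i=j$. The three $2\times2$ matrices of coefficients have determinants $\theta(u)$, $\theta(u)$ and $-1$.

Take any ordered list of distinct couples $(\alpha_j^\pm,\beta_j^\pm)$. Attach to each entry its $\alpha$ times the $\beta$'s of all earlier entries. These functions are linearly independent, since each has a pole that the earlier ones lack. Attach to a string in $\ev,\odd$ the exterior product, in the order of the list, of the functions at the positions of the $\odd$'s. Swapping two adjacent entries of the list changes only their two functions. By the identities above, the exterior products then change by $\cR^+$ if both entries have sign $+$ (reading these positions from right to left), by $\cR^-$ if both have sign $-$, and by $G$ if a $+$ entry precedes a $-$ entry. A change of basis does not depend on the sequence of swaps that effects it. Applied to lists of length three, this proves (4). We also see that $\psi_I^\pm\ket\eta^\pm_w$ is given by \eqref{eq:psi}, with the same points of evaluation, when the $f_j^\pm$ are formed from $z_{w_1},\dots,z_{w_n}$. Triangularity now gives (1).

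For (2), pass from the list $(n^+,\dots,1^+,1^-,\dots,n^-)$ to $(1^-,\dots,n^-,n^+,\dots,1^+)$. The swaps form the square that defines $\bG$. The first list begins with the functions $f_n^+,\dots,f_1^+$. The second begins with $f_1^-,\dots,f_n^-$, and its other functions vanish at every $z_i$. Evaluate exterior products at the points $z_i$ with $i\notin I$. Only the terms in which every column leaves with $\ev$ survive, and we obtain (2). The sign comes from reversing the order of $m$ functions $f_j^+$.

For (3), let $w$ begin with $I$, and put $v^\pm=\ket{\ev^{n-m}\odd^m}^\pm_w$. If $I'\ne I$ has the same size as $I$, the determinant for $\psi^-_{I'}v^-$ has a row indexed by an element of $I$, and this row is zero. So $v_I=v^-/(\psi_I^-v^-)$. Since $\bD$ intertwines $\cR^-$ and $\cR^+$, we have $\bD v^-=(-1)^{\binom m2}v^+$. Finally, $\psi_I^+v^+$ and $\psi_I^-v^-$ are, up to the same sign, the products of the last $m$ diagonal entries \eqref{eq:diag} for the ordering $w$. In their ratio the factors with both indices outside $I$ cancel, leaving $1/B(I)$.
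\end{proof}

\subsection{The trace formula}
For $k,l\in C$, consider the square with weight $L(z_i/z_j)$ in row $i$ and column $j$. Each row meets the columns in the order $n,\dots,1$, and each column meets the rows in the order $1,\dots,n$. Require the columns to be plain at both ends. Require each row to enter with $l$ or $\odd$ and to leave with $k$ or $\odd$, and read these integers as $\ev$. This defines an operator $\bT_{kl}$ on $F^{\otimes n}\otimes V^{\otimes n}$. Define $\bar\bT_l$ in the same way, with weights $\bar L(z_j/z_i)$, with $k=l$, and with both orders reversed.

\begin{lem}\label{lem:freeze}
Let $\Theta_I=\prod_{i\notin I}\prod_{j=1}^n\theta(z_i/z_j)$. Then
\[
(\psi_I^+\otimes1)\,\bT_{kl}=\Theta_I\;\psi_I^+\otimes T_{kl}(I),\qquad
(\psi_I^-\otimes1)\,\bar\bT_l=\Theta_I^{-1}\;\psi_I^-\otimes\bar T_l(I).
\]
\end{lem}

\begin{proof}
By lemma~\ref{lem:fusion} we may reorder the rows. By lemma~\ref{lem:fermions}(1) we may then assume, in both cases, that the columns meet the rows in $I$ first, that these rows leave with an integer color, and that the other rows leave with $\odd$.

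The columns start with $n$ copies of $\odd$, which is the most they can hold. The first row in $I$ removes no $\odd$, so it cannot bring one in, and the columns are still plain after it. The same applies in turn to each row in $I$. The columns also end with $n$ copies of $\odd$, and each remaining row leaves with one. So each remaining row enters with $\odd$. Thus the columns are plain between any two rows, and a row carries $\odd$ either everywhere or nowhere.

A row $i\in I$ therefore acts by $T_{kl}(z_i)$, respectively $\bar T_l(z_i)$. A row $i\notin I$ acts by the scalar $\prod_j\theta(z_i/z_j)$, respectively $\prod_j\theta(z_j/z_i)$. It remains to note that $\theta(1/u)=\theta(u)^{-1}$.
\end{proof}

Let $\bE=\bra{0\cdots0}\bar\bT_0\ket{0\cdots0}$, an operator on $F^{\otimes n}$. By lemma~\ref{lem:freeze}, $\psi_I^-\bE=\Theta_I^{-1}\psi_I^-$. In the next statement the operators act on $F^{\otimes n}\otimes V^{\otimes n}\otimes V^{\otimes n}$, and a superscript indicates which copy of $V^{\otimes n}$ is involved.

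\begin{prop}\label{prop:trace}
For $0\le r\le d$,
\begin{equation}\label{eq:H}
H_r:=\operatorname{Tr}_{F^{\otimes n}}\Bigl(\bD\,\bE\,\bar\bT^{(2)}_{r'}\,\bG\,\bT^{(2)}_{rr'}\,\bT^{(1)}_{rd}\Bigr)
=\sum_{I\subseteq[n]}\frac{T_{rd}(I)\otimes\bar T_{r'}(I)\,T_{rr'}(I)}{B(I)}.
\end{equation}
Consequently
\begin{equation}\label{eq:network}
c_{\lambda\mu}^\nu=\bigl(\bra{d\cdots d}\otimes\bra{\nu'}\bigr)\,H_d\cdots H_1H_0\,\bigl(\ket\lambda\otimes\ket\mu\bigr).
\end{equation}
\end{prop}

\begin{proof}
The operator $\bD$ acts on $F^{\otimes n}$ alone, so it can be moved to the right end of the product under the trace. Compute the trace in the dual bases $\psi_I^-$ and $v_I$. By lemmas~\ref{lem:freeze} and~\ref{lem:fermions}(2),
\[
(\psi_I^-\otimes1\otimes1)\,\bE\,\bar\bT^{(2)}_{r'}\,\bG\,\bT^{(2)}_{rr'}\,\bT^{(1)}_{rd}
=(-1)^{\binom m2}\,\psi_I^+\otimes T_{rd}(I)\otimes\bar T_{r'}(I)\,T_{rr'}(I),
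\]
because the four factors $\Theta_I^{\pm1}$ cancel. Evaluating on $\bD v_I$ by lemma~\ref{lem:fermions}(3) gives \eqref{eq:H}. Then \eqref{eq:network} is proposition~\ref{prop:subsets}.
\end{proof}

\section{The puzzle rule}\label{sec:rule}

\subsection{The pieces}\label{ssec:pieces}
The right side of \eqref{eq:network} is the partition function of a network with $d+1$ layers. Layer $r$ has five squares, namely those that define
\[
\bT_{rd},\qquad\bT_{rr'},\qquad\bG,\qquad\bar\bT_{r'},\qquad\bar\bT_0 .
\]
It also has a \defn{half-square} for $\bD$. This consists of $n$ bent lines, each carrying a constant letter $\eta_i\in\{\ev,\odd\}$. Line $i$ crosses lines $n,\dots,i+1$, bends, and crosses lines $i-1,\dots,1$. The crossing of lines $i<j$ has weight $\tau(\eta_i,\eta_j)$. We count each bend as a diagonal vertex of weight $1$.

The boundary conditions of the network relate only ends of lines with the same index $i$. They are the following \defn{gluing conditions}.
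\begin{itemize}
\item In each layer, the inputs and outputs in $F$ of the five squares and the half-square, read as letters $\ev,\odd$ as in \S\ref{sec:squares}, are joined in a cycle in the order listed. The other two ends in the square for $\bG$ carry $\ev$.
\item All ends of columns in the $L$ and $\bar L$ squares are plain. The columns of $\bT_{0d},\dots,\bT_{dd}$ are joined in series, starting with $\lambda_i$ and ending with $d$. The columns of $\bT_{00'},\bar\bT_{0'},\dots,\bT_{dd'},\bar\bT_{d'}$ are joined in series, starting with $\mu_i$ and ending with $\nu_i'$. The column of each $\bar\bT_0$ starts and ends with $0$.
\end{itemize}

Now fold the network. The diagonal vertex cuts each row, column or bent line of index $i$ into a \defn{low half}, which meets lines of index less than $i$, and a \defn{high half}, which meets lines of index greater than $i$. Each half has one \defn{outer end}. Let $\Xi_1$ be the set of ways to choose one state on each low half of a given index, and define $\Xi_2$ likewise for the high halves. These finite sets depend only on $d$. Every vertex off the diagonal is the crossing of a high half of some index $i$ with a low half of some index $j>i$. It will be placed in rhombus $(i,j)$.

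For $a=1,2$, let $V_a$ have the basis $\{0,\dots,d\}\times\Xi_a\times\Xi_a$. We call the three components of a basis element its \defn{letter}, its \defn{record} and its \defn{current state}. The record will remember the states at the outer ends.
\begin{itemize}
\item \emph{The rhombus.} An entry of $\cR_{1,2}(z_i/z_j)$ is zero unless opposite edges have the same letter and the same record. In that case it is the product of the weights \eqref{eq:L}, \eqref{eq:G}, \eqref{eq:D} of the $11(d+1)$ vertices where a line of index $i$ meets a line of index $j$. The states around these vertices are the current states of the four edges, with the two upper edges on the side of the outer ends.
\item \emph{The triangle.} An entry of $U$ is zero unless the two records, taken as the states at the outer ends, satisfy the gluing conditions. Here $\lambda_i,\mu_i$ are the two letters and $\nu_i$ is the South label. In that case it is the product of the weights of the $6(d+1)$ diagonal vertices, at $u=1$, evaluated on the two current states.
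\end{itemize}
It remains to name the single numbers. For $0\le k\le d$ put
\begin{equation}\label{eq:single}
e_{a,k}=\sum_{\xi\in\Xi_a}(k,\xi,\xi)\in V_a .
\end{equation}
Fix $\xi_a\in\Xi_a$, and replace the basis element $(k,\xi_a,\xi_a)$ by $e_{a,k}$, which we call $k$. This change of basis is invertible over $\ZZ$, and the new basis is the set of labels $\Lambda_a$.

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $d\ge1$. The pieces of \S\ref{ssec:pieces} depend only on $d$, and $\Lambda_1,\Lambda_2$ each have at most $(d+1)\bigl(8(2d+3)^{12}\bigr)^{2d+2}$ elements. The entries of $U$ lie in $\ZZ[t]$, and those of $\cR_{1,2}(u)$ lie in
\[
\mathcal A=\ZZ\bigl[t,\ u^{\pm1},\ \wa(u),\ \wb(u),\ \wa(1/u),\ \wb(1/u)\bigr].
\]
For every $n$ and every $d$-step flag variety of $\mathbb C^n$, the equivariant motivic Segre classes multiply by the puzzle formula
\[
S^\lambda S^\mu=\sum_\nu q^{\ell(\lambda)+\ell(\mu)-\ell(\nu)}\,Z_{\lambda\mu}^\nu\,S^\nu .
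\]
\end{thm}

\begin{proof}
There are $2d+3$ colors and at most $(2d+3)^2$ pairs. So a layer contributes a factor of at most $(2d+3)^{12}\cdot4\cdot2$ to $|\Xi_a|$, which gives the bound. All vertex weights lie in $\ZZ[t,u,\wa(u),\wb(u)]$, because the exponents $\epsilon,\bar\epsilon$ are nonnegative and
\[
\frac{1-t^2}{1-tu}=(1+t)\wa(u),\qquad\frac{1-t^2u}{1-tu}=1+tu\wa(u),\qquad\theta=\wa-\wb .
\]
Together with $\wa(1)=1$ and $\wb(1)=0$, this proves the assertion about the entries.

The number $Z_{\lambda\mu}^\nu$ is a matrix entry of a product of the operators $\cR_{1,2}$ and $U$. So we may compute it in the bases of triples, after expanding each NW and NE boundary label by \eqref{eq:single}. The letter and the record are constant along each strip. On the boundary the letter is $\lambda_j$ or $\mu_i$, and the record equals the current state.

Starting from the boundary, NW strip $j$ passes through the rhombi $(1,j),\dots,(j-1,j)$ and reaches triangle $j$. This is the order in which a low half of index $j$, starting from its outer end, meets the other lines and then the diagonal. Likewise NE strip $i$ passes through $(i,n),\dots,(i,i+1)$, as a high half of index $i$ does. Hence a choice of current states on all edges of the puzzle is exactly a choice of states on all edges of the squares and half-squares, and the records are the states at the outer ends. Triangle $i$ imposes the gluing conditions at index $i$, and every vertex weight occurs exactly once in the fugacity. So $Z_{\lambda\mu}^\nu$ is the right side of \eqref{eq:network}, which equals $c_{\lambda\mu}^\nu$.
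\end{proof}

\begin{rmk*}
The power of $q$ reflects only the normalization of the basis. To absorb it in the pieces, pass $\lambda$, $\mu$ and $\nu$ through three further half-squares, in which an inversion has weight $q$, $q$ and $q^{-1}$ respectively. The formula then has exactly the form of \cite[Theorem 3.8]{KZJ2}. A rule for the dual classes $S_\lambda$ follows from \cite[Lemma 2.6]{KZJ2}, by reversing all strings and substituting $q\mapsto q^{-1}$, $z_i\mapsto z_{n+1-i}^{-1}$.
\end{rmk*}

\subsection{Integrability}
Let $\mathbf Z(z_1,z_2)=(U\otimes U)(1\otimes\cR_{1,2}(z_1/z_2)\otimes1)$. This is the puzzle of size $2$, as a map $V_1^{\otimes2}\otimes V_2^{\otimes2}\to V_3^{\otimes2}$.

\begin{thm}\label{thm:ybe}
There are exchange matrices $\cR_{1,1}$ on $V_1$ and $\cR_{2,2}$ on $V_2$ with the following properties.
\begin{enumerate}
\item Each restricts to $\cR$ on the span of the single numbers.
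\item For $1\le a\le b\le c\le2$, on $V_a\otimes V_b\otimes V_c$,
\[
(\cR_{b,c}(u)\otimes1)(1\otimes\cR_{a,c}(uv))(\cR_{a,b}(v)\otimes1)
=(1\otimes\cR_{a,b}(v))(\cR_{a,c}(uv)\otimes1)(1\otimes\cR_{b,c}(u)).
\]
\item $\cR(z_2/z_1)\,\mathbf Z(z_1,z_2)=\mathbf Z(z_2,z_1)\,\bigl(\cR_{1,1}(z_2/z_1)\otimes\cR_{2,2}(z_2/z_1)\bigr)$.
\end{enumerate}
\end{thm}

Relation (3) moves a crossing from the South side to the other two sides. In \cite{KZJ2} this is the task of the bootstrap equations.

\begin{proof}
The rows and columns of the squares have exchange matrices by lemmas~\ref{lem:fusion} and~\ref{lem:fermions}(4). In a half-square, use $\cR^-$ on the incoming halves and $\cR^+$ on the outgoing halves. Inverse transposes and tensor products of exchange matrices are again exchange matrices.

The space $V_a$ is a tensor product, with one factor for the letter and two for each half, its current state and its record. Let $\cR_{a,a}$ act on the letter by $\cR$. For a half directed from its outer end towards the diagonal, let it act on the current state by the exchange matrix of that half, and on the record by the inverse transpose. For a half directed the other way, interchange these two. The tensor product of any invertible matrix with its inverse transpose fixes the identity tensor. In view of \eqref{eq:single}, this proves (1).

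In (2) we need only treat $(a,b,c)=(1,1,2)$ and $(1,2,2)$. Inside a rhombus, each low half meets exactly one high half. So $\cR_{1,2}$ is a tensor product of single vertices and of a plain transposition of the letters and records. The equation can therefore be checked factor by factor. It is trivial for the letters and records. For $L$, $\bar L$ and $G$ it is solvability, with the legs of the outward directed halves transposed. For $\tau$ it holds because $\cR^\pm$ conserve the multiset of letters.

For (3), write $\mathbf Z(z_1,z_2)$ as a tensor product. The current states enter through the squares and half-squares of size $2$, with free outer ends. The letters, records and South labels enter through the gluing conditions at indices $1$ and $2$. It suffices that each factor intertwine the exchange matrices on its legs. For a square, use solvability to exchange first the two rows and then the two columns. For a half-square, the relation is $\cR^+\bD=\bD\cR^-$.

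A gluing condition does one of two things. It may fix an end to a single integer color, plain pair or $\ev$; the square of this basis vector is fixed by the exchange matrix and by its transpose. Or it may project one end onto a copy of $F$ or of a space of integer colors, and include this space into another end. The exchange matrices conserve colors, so they commute with the tensor squares of these projections. By lemma~\ref{lem:fusion}, their restrictions on the two sides of the joint agree: both are $\cR$, both are $\cR^+$, or both are $\cR^-$. This proves (3).
\end{proof}

\section{Example: the projective line}\label{sec:example}
Take $d=1$, $n=2$, $\lambda=\mu=01$ and $z_1=z_2$. Here $B(\{1\})=B(\{2\})=0$, so \eqref{eq:subsets} cannot be evaluated term by term, but the puzzle formula can. We follow the vector $\ket{\ev\odd}$ through layer $0$. The first copy of $V^{\otimes2}$ passes from $\ket{01}$ to $\ket{11}$ and is omitted.
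\begin{align*}
\ket{\ev\odd}\ket{01}
&\xrightarrow{\ \bT^{(1)}\ }\ket{\ev\odd}\ket{01}+(2+t)\ket{\odd\ev}\ket{01}\\
&\xrightarrow{\ \bT^{(2)}\ }\ket{\ev\odd}\ket{12}+\ket{\odd\ev}\bigl((4+t)\ket{12}+t\ket{21}\bigr)\\
&\xrightarrow{\ \ \bG\ \ }\ket{\odd\ev}\ket{12}-\ket{\ev\odd}\bigl(3\ket{12}+t\ket{21}\bigr)\\
&\xrightarrow{\ \bar\bT^{(2)}\ }\ket{\odd\ev}\ket{21}+\ket{\ev\odd}\bigl(\ket{12}+(t-2)\ket{21}\bigr)\\
&\xrightarrow{\ \bD\bE\ }t\ket{\odd\ev}\ket{21}+\ket{\ev\odd}\bigl(\ket{12}+3t\ket{21}\bigr).
\end{align*}
The vector $\ket{\odd\ev}$ contributes nothing to the trace, so $H_0$ sends $\ket{01}$ to $\ket{12}+3t\ket{21}$. In the same way $H_1$ sends $\ket{12}$ to $\ket{23}+2t\ket{32}$, and $\ket{21}$ to $-\ket{32}$. The outcome is $\ket{23}-t\ket{32}$. Since $0'=2$ and $1'=3$, this says that
\[
S^{01}S^{01}=S^{01}-qS^{10},
\]
in agreement with \cite[Example 4.1]{KZJ2}.

\section{Limits and a variant}\label{sec:limits}

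\subsection{Schubert classes}
In the conventions of \cite[\S3.5]{KZJ2}, the Schubert class $\underline S^\lambda\in K_T(X)$ is obtained from $q^{-\ell(\lambda)}S^\lambda$ by letting $q\to0$ and then applying the ring involution that dualizes vector bundles, which inverts the $z_i$.

\begin{cor}
For every $d$, the coefficient of $\underline S^\nu$ in $\underline S^\lambda\underline S^\mu$ is the sum of the fugacities of the puzzles with sides $\lambda,\mu,\nu$, where the pieces are specialized at $t=0$ and rhombus $(i,j)$ is evaluated at $u=z_j/z_i$. The triangles have integer fugacities, and the rhombi have fugacities in $\ZZ[u^{\pm1}]$.
\end{cor}

\begin{proof}
At $t=0$ we have $\wa(u)=1$ and $\wb(u)=1-u$, so $\mathcal A$ specializes to $\ZZ[u^{\pm1}]$. The $\phi_\sigma\ket\lambda$ are also regular at $t=0$. Substitute $c_{\lambda\mu}^\nu=Z_{\lambda\mu}^\nu$ in \eqref{eq:fixed}, put $t=0$, and invert the $z_i$.
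\end{proof}

Setting $u=1$ gives a rule in ordinary $K$-theory. Its case $\ell(\nu)=\ell(\lambda)+\ell(\mu)$ is a rule in ordinary cohomology.

\subsection{Cohomology and Euler characteristics}
The equivariant Segre--Schwartz--MacPherson classes are the limits of the $S^\lambda$ under $q=-e^{-\varepsilon\hbar/2}$, $z_i=e^{\varepsilon y_i}$, $\varepsilon\to0$ \cite[\S5.2]{KZJ2}. In this limit
\begin{equation}\label{eq:coho}
t\to1,\qquad z_j/z_i\to1,\qquad\wa(z_j/z_i)\to\frac{\hbar}{\hbar+y_i-y_j},\qquad\wb(z_j/z_i)\to\frac{y_i-y_j}{\hbar+y_i-y_j}.
\end{equation}
Let $X_\circ^\lambda$ be the Schubert cell of codimension $\ell(\lambda)$ indexed by $\lambda$, and let $\overleftarrow\nu$ be the reverse of $\nu$.

\begin{cor}
For every $d$, the structure constants of the equivariant Segre--Schwartz--MacPherson classes are $(-1)^{\ell(\lambda)+\ell(\mu)-\ell(\nu)}Z_{\lambda\mu}^\nu$, with each piece specialized by \eqref{eq:coho}. For general $g,g',g''\in GL_n(\mathbb C)$,
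\[
\chi\bigl(gX_\circ^\lambda\cap g'X_\circ^\mu\cap g''X_\circ^\nu\bigr)=Z_{\lambda\mu}^{\overleftarrow\nu},
\]
where each piece is specialized at $u=1$ and then at $t=1$, and so has integer fugacity.
\end{cor}

\begin{proof}
All generators of $\mathcal A$ have limits under \eqref{eq:coho}, so the first assertion follows from theorem~\ref{thm:main}. By \cite[Theorem 5.4]{KZJ2}, for every $d$ the Euler characteristic is $(-1)^\delta$ times the coefficient of $S^{\overleftarrow\nu}$ in $S^\lambda S^\mu$, taken in this limit at $y_1=\dots=y_n$. Here $\delta=\dim X-\ell(\lambda)-\ell(\mu)-\ell(\nu)$. Since $\ell(\overleftarrow\nu)=\dim X-\ell(\nu)$, the two signs cancel.
\end{proof}

\subsection{A second set of parameters}
In \cite[\S2.4]{KZJ2} the class $S^\lambda$ is represented by a function of the Chern roots $x_1,\dots,x_n$. In our notation this function is
\[
S^\lambda(x;z)=q^{\ell(\lambda)}\bra{d\cdots d}T_{\omega_nd}(x_n)\cdots T_{\omega_1d}(x_1)\ket\lambda,
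\]
where $\omega$ is the weakly increasing rearrangement of $\lambda$. Let $\tilde z_1,\dots,\tilde z_n$ be new variables.

\begin{cor}
Give column $j$ the parameter $\tilde z_j$ in the squares $\bT_{rd}$ and $\bar\bT_0$ of every layer. With the resulting fugacities, the formula of theorem~\ref{thm:main} expands the class $S^\lambda(x;\tilde z)\,S^\mu$ in the basis $S^\nu$.
\end{cor}

\begin{proof}
The proof of lemma~\ref{lem:freeze} does not use the values of the column parameters. The scalars $\Theta_I^{\pm1}$ of the two modified squares cancel each other, so \eqref{eq:H} still holds, with $\tilde z$ in the first tensor factor. By \eqref{eq:projector}, the proposed expansion restricts at $\sigma$ to $q^{\ell(\lambda)}\bra{d\cdots d}A_{\mathbf J}\ket\lambda\cdot S^\mu|_\sigma$. The first factor is $S^\lambda(x;\tilde z)|_\sigma$.
\end{proof}

\section{Positivity}\label{sec:positivity}
The rules of \cite{KZJ2} are manifestly positive for $d\le2$, and nonequivariantly for $d=3$; the rule for $d=4$ is not \cite[\S6]{KZJ2}. The present rule has cancellations even for $d=1$: in \S\ref{sec:example} the coefficient $-t$ arises as $2t-3t$. Nonequivariantly, every vertex weight is a polynomial in $t$ with nonnegative coefficients, except for two weights of $G$ and the weight $\tau(\odd,\odd)$, which equal $-1$. Thus theorems~\ref{thm:main} and~\ref{thm:ybe} show that neither finiteness nor the Yang--Baxter equation limits the number of steps. We do not know whether a finite set of pieces with positive fugacities exists for every $d$.

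\end{document}
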